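\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{Capacity and optimal inputs for Laplace noise\\ and its scale mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the additive channel with Laplace noise, we determine the capacity and the optimal input at every average power and at every peak amplitude. Under the power constraint the input has a density on an interval and an atom at each end, and the output is Gaussian with exponential tails. Under the peak constraint the input is first binary and then ternary. Beyond a second threshold it fills a central interval, separated from two outer atoms by gaps of fixed width. We also treat multivariate Laplace noise in every dimension, with both constraints imposed together. For every bounded scale mixture of Laplace densities with finite variance, the support of the power-constrained optimal input is a whole interval at every power. Among the generalized Gaussian noises $e^{-|z|^s}$ with $0<s<2$, this happens exactly when $s\le1$.
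\end{abstract}

\section{Introduction}

The capacity of an additive channel $Y=X+Z$ is the largest mutual information between $X$ and $Y$ that the input constraints allow. For a noise density $f$ on $\R^n$, peak amplitude $A$ and average power $P$, it is
\begin{equation}\label{eq:cap}
C(A,P)=\max\Bigl\{h(f*\mu):\ \supp\mu\subset\overline B_A,\ \int|x|^2\,d\mu\le P\Bigr\}-h(f).
\end{equation}
Here $\mu$ is a probability measure and $h(p)=-\int p\log p$, with natural logarithms. We allow one of the positive numbers $A,P$ to be infinite, which removes that constraint. A maximizer is called an \emph{optimal input}.

For Gaussian noise the optimal input is Gaussian under a power constraint \cite{shannon} and has finite support under a peak constraint \cite{smith}. Finite support has since been proved for large classes of analytic noise densities, under a peak constraint \cite{tch} and, for noise with heavier than Gaussian tails, under a power constraint \cite{das,fahs}. These proofs use analytic continuation, and they leave out one of the most common non-Gaussian models, the Laplace density $\frac12e^{-|z|}$. Capacity bounds for this channel and for generalized Gaussian noise are given in \cite{dbps}, and the question of when optimal inputs are discrete is surveyed in \cite{dgps}. To our knowledge the capacity function of the Laplace channel has not been determined under either constraint. We determine it under both.

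\begin{theorem}\label{thm:main}
Let $n=1$ and $f(z)=\frac12e^{-|z|}$.
\begin{enumerate}
\item[(i)] For $a>0$ put
\[
v=a+1,\qquad g(x)=e^{-x^2/(2v)},\qquad M=\int_{-a}^ag(x)\,dx+2g(a).
\]
For every $P>0$ the equation $P=a-1+2g(a)/M$ has a unique solution $a>0$, and
\[
C(\infty,P)=\log\frac M{2e}+\frac{P+2}{2v}.
\]
The optimal input is
\[
\frac1M\Bigl[\Bigl(1+\frac1v-\frac{x^2}{v^2}\Bigr)g(x)\,\mathbf 1_{[-a,a]}(x)\,dx
+\frac{g(a)}v(\delta_a+\delta_{-a})\Bigr].
\]
\item[(ii)] There are constants $A_1\approx1.570$, $A_2\approx1.934$ and $c_*\approx2.522$ such that, for $P=\infty$, the support of the optimal input is
\[
\begin{cases}
\{\pm A\},&0<A\le A_1,\\
\{0,\pm A\},&A_1<A\le A_2,\\
[-(A-A_2),A-A_2]\cup\{\pm A\},&A>A_2.
\end{cases}
\]
In the last range the input consists of a constant density and four atoms, and
\[
C(A,\infty)=\log(A+c_*)-1.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:scalar} defines the constants by elementary equations and gives the input and the capacity in all three ranges. Theorems~\ref{thm:power} and~\ref{thm:peak} treat multivariate Laplace noise and simultaneous constraints. Part (ii) with $A=\varepsilon/2$ is also the exact maximal mutual information released by the $\varepsilon$-differentially private Laplace mechanism \cite{dmns} for a query that ranges over an interval whose length is its sensitivity.

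By part (i), no discrete input is optimal at any power, however small. This does not depend on having a formula. A \emph{Laplace scale mixture} is a density
\begin{equation}\label{eq:mixture}
f(z)=\int_{(0,\infty)}\frac t2e^{-t|z|}\,d\kappa(t),
\end{equation}
where $\kappa$ is a probability measure.

\begin{theorem}\label{thm:mix}
Let $n=1$ and $A=\infty$.
\begin{enumerate}
\item[(i)] Let $f$ be a bounded Laplace scale mixture with finite variance. For every $P>0$ the support of the optimal input is an interval $[-a,a]$ with $0<a<\infty$, and the input has a $C^\infty$ density on $(-a,a)$. This applies to $f\propto e^{-|z|^s}$ for $0<s\le1$.
\item[(ii)] If $f\propto e^{-|z|^s}$ with $1<s<2$, the optimal input is $\frac12(\delta_{\sqrt P}+\delta_{-\sqrt P})$ for all sufficiently small $P$.
\end{enumerate}
\end{theorem}

The optimality conditions provide a function $u\ge0$ that vanishes on the support of the input. It has the form $u=f*J$, where $J$ is the logarithm of the output density plus a quadratic. For the noises in Theorems~\ref{thm:main} and~\ref{thm:mix}(i), the output density is log-convex on each gap of the support, so $J$ is convex there. For Laplace noise $J=(1-\Delta)u$, and hence $J\le0$ at interior zeros of $u$. On a gap between two such zeros we get first $J\le0$ and then $u\le0$, and this rules the gap out. For mixtures the equation is nonlocal, and we show instead that $u$ equals its convex envelope.

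Bounding $(1-\Delta)u$ at contact points and then applying the maximum principle twice is the method of Dajani \cite{dajani} for the quadratic energy with kernel $e^{-|x-y|}$ on balls. Lemma~\ref{lem:sign} adapts the Wronskian argument of that paper. A contact inequality of the same kind is central to the biharmonic obstacle problem \cite{cf}. The three-point comparison in Section~\ref{sec:mix} is a version of Korevaar's concavity maximum principle \cite{korevaar}.

The closest explicit solution we know is in source coding. Tan and Yao \cite{tanyao} inverted the kernel $e^{-|x|}$ by a second-order operator to compute rate-distortion functions for absolute error. Exact capacities are also known for certain piecewise constant noises under a peak constraint \cite{oettli}, and for one-sided exponential noise under a mean constraint \cite{verdu}. In the latter case the maximum entropy output can be attained. For Laplace noise under a power constraint it cannot, and Corollary~\ref{cor:limits} measures the loss.

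\section{Kernel identities}\label{sec:kernel}

Every noise density in this paper has the following properties. It is radial, its second moment $\tau=\int|z|^2f$ is finite, it lies in $L^r$ for some $r>1$, it satisfies $f(z)\ge ce^{-C|z|^2}$, and its Fourier transform has no zeros. The last two hold because each density used is a scale mixture of Gaussians. For these densities the usual optimality conditions take the following form.

\begin{lemma}\label{lem:kkt}
There is a unique optimal input, and it is invariant under orthogonal maps. A feasible $\mu$ is optimal if and only if there are $M>0$ and $\lambda\ge0$, with $\lambda=0$ unless $\int|x|^2d\mu=P$, such that the functions
\begin{equation}\label{eq:qJu}
q=Mf*\mu,\qquad J=\log q+\lambda|x|^2,\qquad u=f*J
\end{equation}
satisfy
\begin{equation}\label{eq:kkt}
u\ge0\ \text{ on }\overline B_A,\qquad u=0\ \text{ on }\supp\mu.
\end{equation}
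The function $u$ is continuous, and $J\in L^t_{\rm loc}$ for every $t<\infty$. When $P<\infty$, the number $\lambda$ is a supergradient of $C(A,\cdot)$ at $P$, and it is positive if $A=\infty$. Finally,
\begin{equation}\label{eq:value}
C(A,P)=\log M+\lambda(P+\tau)-h(f),
\end{equation}
where the middle term is zero if $\lambda=0$.
\end{lemma}

Appendix~\ref{app:kkt} contains a proof.

The Laplace density $G$ on $\R^n$ is defined by $\widehat G(\xi)=(1+|\xi|^2)^{-1}$. Thus $(1-\Delta)G=\delta_0$ and $\tau=2n$. We write radial functions as functions of $r=|x|$. For $n=1$ we have $G=\frac12e^{-r}$ and $h(G)=\log(2e)$. For $n\ge2$, by \cite[(10.32.8)]{dlmf},
\[
G(r)=(2\pi)^{-n/2}r^{1-n/2}K_{n/2-1}(r)=c_n\int_1^\infty e^{-rt}(t^2-1)^{(n-3)/2}\,dt,
\qquad G(0)=\infty.
\]
Let $\sigma_t$ be the uniform probability measure on the sphere of radius $t$, so that $\sigma_t=\frac12(\delta_t+\delta_{-t})$ when $n=1$. Put $V(r)=\int e^{r\omega_1}\,d\sigma_1(\omega)$. Both $G$ and $V$ solve
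\begin{equation}\label{eq:ode}
y''+\frac{n-1}ry'=y.
\end{equation}
The first is decreasing, and the second is increasing and regular at the origin. Both are mixtures of exponentials in $r$, so every nonzero combination of them with nonnegative coefficients is log-convex. In particular $\ell=-G'/G$ is positive and nonincreasing, and \eqref{eq:ode} gives
\begin{equation}\label{eq:riccati}
\ell^2-\frac{n-1}r\ell-1=\ell'\le0.
\end{equation}
The mean value formula for solutions of $\Delta y=y$ gives
\begin{equation}\label{eq:shell}
(G*\sigma_t)(r)=V(r\wedge t)\,G(r\vee t).
\end{equation}
We also use
\begin{equation}\label{eq:gauss}
(1-\Delta)e^{-\lambda r^2}=(1+2n\lambda-4\lambda^2r^2)\,e^{-\lambda r^2}.
\end{equation}
The right side does not vanish identically on any interval.

\section{Support of the optimal input}\label{sec:support}

In Sections~\ref{sec:support}--\ref{sec:peak} the noise density is $G$. The functions in \eqref{eq:qJu} then satisfy
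\begin{equation}\label{eq:system}
(1-\Delta)u=J,\qquad(1-\Delta)q=M\mu
\end{equation}
as distributions, and $u\in C^1$ by elliptic regularity.

\subsection{Exclusion of gaps}

Let $\mu$ be the optimal input and let $S=\{|x|:x\in\supp\mu\}$. By \eqref{eq:shell}, $q$ is continuous away from the origin, and everywhere if $n=1$. On an interval of radii that misses $S$, it is a nonnegative combination of $G$ and $V$. So $J$ is a convex function of $r$ on such an interval.

\begin{lemma}\label{lem:contact}
If $|x|<A$ and $u(x)=0$, then $J(x)\le0$. For $n\ge2$, the measure $\mu$ has no atom at the origin.
\end{lemma}

\begin{proof}
By Fatou's lemma $q$ and $J$ are lower semicontinuous. If $J(x)>0$, then $\Delta u=u-J\le-\varepsilon$ near $x$ for some $\varepsilon>0$. The means of $u$ over small spheres about $x$ are then negative, contrary to \eqref{eq:kkt}. For $n\ge2$ an atom at the origin would give $u(0)=0$ and $J(0)=\infty$.
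\end{proof}

For $\lambda\ge0$, $a>0$ and $0\le\theta<1$ define
\begin{equation}\label{eq:trial}
q_{a,\theta,\lambda}(r)=
\begin{cases}
e^{-\lambda r^2},&r\le a,\\[2pt]
e^{-\lambda a^2}\Bigl[(1-\theta)\dfrac{G(r)}{G(a)}
+\theta\,\dfrac{V(r\wedge A)G(r\vee A)}{V(a)G(A)}\Bigr],&r\ge a.
\end{cases}
\end{equation}
A positive $\theta$ is allowed only when $a<A<\infty$.

\begin{proposition}\label{prop:support}
One of the following holds.
\begin{enumerate}
\item[(a)] $A<\infty$ and $\mu=\sigma_A$.
\item[(b)] $A<\infty$, $n=1$ and $\supp\mu=\{0,\pm A\}$.
\item[(c)] $q=q_{a,\theta,\lambda}$ for some finite $a\in(0,A]$ and some $\theta$. The support is $\overline B_a$ if $\theta=0$ and $\overline B_a\cup\partial B_A$ if $\theta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $S\cap[0,A)$ is empty, (a) holds. Otherwise let $a$ be the supremum of this set. We claim that $[0,a)\subset S$.

If not, there is $r_2\in S$ with $0<r_2<A$ and a region $\Omega$ of zero mass which is either $B_{r_2}$ or $\{r_1<|x|<r_2\}$ with $r_1\in S$. If $r_1=0$, the origin is an atom and $n=1$. In all cases $J$ is continuous on $\overline\Omega$, and $J\le0$ on $\partial\Omega$ by Lemma~\ref{lem:contact}. On an annulus $J$ is convex in $r$. On a ball $q$ is a multiple of $V$, so $J$ is increasing. Hence $J\le0$ in $\Omega$, and $\Delta u=u-J\ge0$ there. Since $u=0$ on $\partial\Omega$ and $u\ge0$, the maximum principle gives $u=0$ in $\Omega$. Then $J=0$ and $q=e^{-\lambda r^2}$ in $\Omega$. By \eqref{eq:gauss} this contradicts $(1-\Delta)q=0$, and the claim follows.

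Suppose $a=0$. Then the origin is an atom, so $n=1$. The input $\delta_0$ carries no information and is not optimal, so (b) holds.

Suppose $a>0$. Then $u=0$ in $B_a$, so $J=0$ and $q=e^{-\lambda r^2}$ there. If $a$ were infinite, we would have $A=\infty$ and $\lambda>0$, and \eqref{eq:gauss} would make $\mu$ negative for large $r$. So $a$ is finite. The part of $\mu$ outside $\overline B_a$ is zero or a multiple of $\sigma_A$. Formula \eqref{eq:shell} and continuity at $r=a$ now give \eqref{eq:trial}, where $\theta$ is the share of $q(a)$ due to that part.
\end{proof}

\subsection{Sufficiency of the contact equations}

The next two lemmas show that the equations in \eqref{eq:kkt} imply all the inequalities needed for optimality.

\begin{lemma}\label{lem:sign}
Let $0<a<b\le\infty$. Let $J$ be continuous and convex on $[a,b)$, not identically zero, with $J(a)=0$. Let the radial function $u$ solve $(1-\Delta)u=J$ on $(a,b)$, with $u(a)=u'(a)=0$. Suppose that
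\[
\int_a^byJ\,r^{n-1}\,dr=0
\]
for a solution $y$ of \eqref{eq:ode} that is positive on $[a,b)$. Then $J'(a+)<0$, and $u>0$ on $(a,b)$.
\end{lemma}

\begin{proof}
The integral condition forces $J$ to take both signs. By convexity $J'(a+)<0$, and there is $c$ such that $J<0$ on $(a,c)$ and $J>0$ on $(c,b)$. So the integral of $yJr^{n-1}$ over $(a,t)$ is negative whenever $a<t<b$. The identity
\begin{equation}\label{eq:wronski}
\bigl[r^{n-1}(yu'-y'u)\bigr]'=-r^{n-1}yJ
\end{equation}
then shows that $u/y$ is strictly increasing.
\end{proof}

\begin{lemma}\label{lem:verify}
Let $q=q_{a,\theta,\lambda}$, $J=\log q+\lambda r^2$ and $u=G*J$. Suppose that $u(0)=0$, and also that $u(A)=0$ if $\theta>0$. Then $\nu=(1-\Delta)q$ is a positive measure of mass $\int q$, and $q=G*\nu$. It has the positive density \eqref{eq:gauss} on $B_a$ and positive mass on $\partial B_a$. If $\theta>0$ it also has positive mass on $\partial B_A$. Moreover $u=0$ on $\supp\nu$, and $u\ge0$ on $\R^n$ if $\theta=0$ and on $\overline B_A$ if $\theta>0$.
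\end{lemma}

\begin{proof}
On $B_a$ we have $J=0$, so $u$ is a multiple of $V$, and $u(0)=0$ makes it vanish. Thus $u(a)=u'(a)=0$. If $\theta=0$, take $b=\infty$ and $y=G$. The integral in Lemma~\ref{lem:sign} is then a multiple of $u(0)$. If $\theta>0$, take $b=A$ and $y=V(A)G-G(A)V$. The integral then vanishes by \eqref{eq:wronski}, since $y(A)=u(A)=0$. In both cases $J$ is convex on $[a,b)$, and it is not identically zero by \eqref{eq:gauss}. Hence $u>0$ on $(a,b)$ and $J'(a+)<0$.

The surface density of $\nu$ on $\partial B_a$ is $q'(a-)-q'(a+)=-q(a)J'(a+)>0$. By \eqref{eq:shell}, the part of $\nu$ outside $\overline B_a$ is zero if $\theta=0$, and is a positive multiple of $\sigma_A$ otherwise. For the interior density, note that
\[
0\le2\lambda a<-\frac{q'(a+)}{q(a)}\le\ell(a).
\]
The convex polynomial $t^2-(n-1)t/a-1$ is negative at $0$, and nonpositive at $\ell(a)$ by \eqref{eq:riccati}. So it is negative at $2\lambda a$. This says that $4\lambda^2a^2<1+2(n-1)\lambda$, and therefore \eqref{eq:gauss} is positive on $\overline B_a$. Taking Fourier transforms gives $q=G*\nu$ and $\nu(\R^n)=\int q$.
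\end{proof}

\section{Capacity under a power constraint}\label{sec:power}

\begin{theorem}\label{thm:power}
Let $n\ge1$. For $a>0$ put
\begin{equation}\label{eq:lambda}
\lambda(a)=\frac{\int_a^\infty G(r)\log\bigl(G(a)/G(r)\bigr)\,r^{n-1}dr}
{\int_a^\infty G(r)(r^2-a^2)\,r^{n-1}dr},
\end{equation}
and define
\[
q_a=q_{a,0,\lambda(a)},\qquad M(a)=\int q_a,\qquad
P(a)=\frac1{M(a)}\int|y|^2q_a(y)\,dy-2n.
\]
The map $a\mapsto P(a)$ is an increasing bijection of $(0,\infty)$. For $A=\infty$ and $P=P(a)$, the optimal input is $(1-\Delta)q_a/M(a)$, its support is $\overline B_a$, and
\[
C(\infty,P)=\log M(a)+\lambda(a)(P+2n)-h(G),\qquad\partial_PC(\infty,P)=\lambda(a).
\]
\end{theorem}

\begin{proof}
For $\theta=0$ the equation $u(0)=0$ is exactly $\lambda=\lambda(a)$. By Lemma~\ref{lem:verify}, $(1-\Delta)q_a/M(a)$ is a probability measure with support $\overline B_a$ and second moment $P(a)$. By Lemma~\ref{lem:kkt} it is optimal at that power, with the stated capacity.

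Distinct values of $a$ give distinct supports, so $a\mapsto P(a)$ is injective by uniqueness. For any $P>0$, Proposition~\ref{prop:support} shows that the optimal input has this form for some $a$. Its second moment is $P$ because $\lambda>0$. So the map is onto. It is continuous, hence monotone, and it is increasing because $P(a)\le a^2$. Finally, $\lambda(a)$ is a supergradient that depends continuously on $P$, so it is the derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $n=1$, formula \eqref{eq:lambda} becomes
\[
\lambda=\frac{\int_0^\infty te^{-t}\,dt}{\int_0^\infty(2at+t^2)e^{-t}\,dt}=\frac1{2v}.
\]
So $q_a=g$ on $[-a,a]$ and $q_a(y)=g(a)e^{a-|y|}$ outside, and $M(a)=M$. Integration by parts gives
\[
\int y^2q_a(y)\,dy=v\bigl(M-2g(a)\bigr)-2avg(a)+2(v^2+1)g(a)=vM+2g(a).
\]
Hence $P(a)=a-1+2g(a)/M$. The density of $(1-\Delta)q_a$ is \eqref{eq:gauss}, and each atom has mass $q_a'(a-)-q_a'(a+)=g(a)/v$.
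\end{proof}

A Gaussian output of variance $P+2$ would give the upper bound $\frac12\log\frac{\pi(P+2)}{2e}$. The capacity approaches it exponentially fast.

\begin{corollary}\label{cor:limits}
For $n=1$,
\begin{align*}
C(\infty,P)&=\frac P2-\frac{P^{3/2}}3+O(P^2)&&(P\to0),\\
\frac12\log\frac{\pi(P+2)}{2e}-C(\infty,P)&\sim\sqrt{\frac2\pi}\,P^{-5/2}e^{-P/2}&&(P\to\infty).
\end{align*}
\end{corollary}

\begin{proof}
As $a\to0$ we have $M/(2g(a))=1+a+O(a^3)$, so $P=a^2+O(a^3)$. Thus $\partial_PC=1/(2v)=\frac12-\frac12\sqrt P+O(P)$, and integration gives the first formula.

For the second, write $P+2=v(1+\varepsilon)$ with $\varepsilon=2g(a)/(vM)$. The left side equals
\[
\log\frac{\sqrt{2\pi v}}M+\frac{\log(1+\varepsilon)-\varepsilon}2.
\]
Since $\int_0^\infty e^{-t}(t-t^2/2)\,dt=0$ and $\int_0^\infty e^{-t}(t-t^2/2)^2\,dt=2$,
\[
\sqrt{2\pi v}-M=2g(a)\int_0^\infty e^{-t}\bigl(e^{(t-t^2/2)/v}-1\bigr)\,dt\sim\frac{2g(a)}{v^2}.
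\]
Finally $v=P+2+o(1)$ and $g(a)\sim e^{-P/2}$, and the term of order $\varepsilon^2$ is negligible.
\end{proof}

\section{Capacity under a peak constraint}\label{sec:peak}

\subsection{Arbitrary dimension}

Let $A<\infty$, and let $P(\cdot)$ be the function of Theorem~\ref{thm:power}. If $P\le P(A)$, the input of that theorem satisfies the peak constraint and remains optimal.

\begin{theorem}\label{thm:peak}
Let $A<\infty$ and $P(A)<P\le\infty$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $P\ge A^2$ and $\int(G-p_A)\log p_A\ge0$, where $p_A=G*\sigma_A$. The optimal input is $\sigma_A$.
\item[(b)] $n=1$ and the optimal input has support $\{0,\pm A\}$.
\item[(c)] There are $a\in(0,A)$, $\theta\in(0,1)$ and $\lambda\ge0$ such that $q=q_{a,\theta,\lambda}$ and $J=\log q+\lambda r^2$ satisfy
\[
\int GJ=\int p_AJ=0,\qquad\int|y|^2q\le(P+2n)\int q,
\]
with equality in the last relation if $\lambda>0$. This triple is unique. The optimal input is $(1-\Delta)q/\int q$, its support is $\overline B_a\cup\partial B_A$, and the capacity is \eqref{eq:value} with $M=\int q$.
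\end{enumerate}
\end{theorem}

\begin{proof}
We match these with the cases of Proposition~\ref{prop:support}. In its case (c), $\theta=0$ would give $\lambda=\lambda(a)>0$ and $P=P(a)\le P(A)$. So $\theta>0$, and the two equations above are $u(0)=u(A)=0$. Conversely, any triple as in (c) gives the optimal input by Lemmas~\ref{lem:verify} and~\ref{lem:kkt}, and that input determines the triple.

It remains to decide when $\sigma_A$ is optimal. It is feasible only if $P\ge A^2$. The power constraint is then void, so we may take $\lambda=0$. Choose $M$ so that $u(A)=0$. The inequality in (a) says that $u(0)\ge0$, which is necessary. Suppose it holds and that $u$ has a negative minimum over $[0,A]$ at $r_0\in(0,A)$. Then $J(r_0)\le u(r_0)$. Since $J$ is increasing on $[0,A]$, we get $(1-\Delta)(u-u(r_0))\le0$ in $B_{r_0}$. The maximum principle gives $u(0)\le u(r_0)<0$, a contradiction. So \eqref{eq:kkt} holds.
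\end{proof}

\subsection{The scalar channel}

For $n=1$ and $\lambda=0$ the equations on a gap can be integrated in elementary terms. For angles in $(-\pi/2,\pi/2)$ put
\[
\rho(\phi)=\sec\phi+\tan\phi,\qquad
D(\alpha,\beta)=\frac{\alpha+\beta}{1+\sin\alpha}\Bigl(\cos\alpha-\frac1{\rho(\beta)}\Bigr)
-\log\frac{\cos\alpha}{\cos\beta}.
\]

\begin{theorem}\label{thm:scalar}
The equation $(1-e^{-A})\arctan\sinh A=\log\cosh A$ has a unique positive root $A_1$. The system
\begin{equation}\label{eq:star}
D(\alpha,\beta)=0,\qquad\alpha+\beta=\rho(\alpha)
\end{equation}
has a unique solution $(\alpha_*,\beta_*)\in(0,\pi/2)^2$, and $A_2:=\log\bigl(\rho(\alpha_*)\rho(\beta_*)\bigr)$ exceeds $A_1$. Let $n=1$ and $P=\infty$.
\begin{enumerate}
\item[(i)] If $A\le A_1$, the optimal input is $\frac12(\delta_A+\delta_{-A})$, and
\[
C(A,\infty)=\log(1+\tanh A)-e^{-A}\arctan\sinh A.
\]
\item[(ii)] If $A_1<A\le A_2$, the equations $D(\alpha,\beta)=0$ and $\rho(\alpha)\rho(\beta)=e^A$ have a unique solution with $\alpha>0$; in this case put $a=0$. If $A>A_2$, put $(\alpha,\beta)=(\alpha_*,\beta_*)$ and $a=A-A_2$. In both ranges the optimal input is proportional to
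\begin{equation}\label{eq:input}
\mathbf 1_{[-a,a]}\,dx+\sin\alpha\,(\delta_a+\delta_{-a})+\rho(\beta)\cos\alpha\,(\delta_A+\delta_{-A}),
\end{equation}
and
\begin{equation}\label{eq:peakvalue}
C(A,\infty)=\log\bigl(a+\sin\alpha+\rho(\beta)\cos\alpha\bigr)-\frac{\alpha+\beta}{\rho(\alpha)}.
\end{equation}
\end{enumerate}
\end{theorem}

Numerically $\alpha_*\approx0.4288$ and $\beta_*\approx1.1279$. Theorem~\ref{thm:main}(ii) follows, with $c_*=\sin\alpha_*+\rho(\beta_*)\cos\alpha_*-A_2$. The proof does not use the decimal values.

\begin{proof}
\emph{Integration on the gap.} Let $0\le a<A$, and let $\nu$ be an even finite positive measure on $[-a,a]\cup\{\pm A\}$ with mass at $\pm A$. Put $q=G*\nu$, $J=\log q$ and $u=G*J$, and scale $\nu$ so that $u(A)=0$. Suppose that $u'(a)=0$, which is automatic if $a=0$.

On $[a,A]$ we have $q=c\cosh(x-x_0)$ for some $c>0$ and $x_0\in\R$. Define $\phi$ by $\rho(\phi)=e^{x-x_0}$, and let $-\alpha$ and $\beta$ be its values at $a$ and $A$. Then
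\[
\phi'=\cos\phi,\qquad q=c\sec\phi,\qquad J'=\sin\phi,\qquad\rho(\alpha)\rho(\beta)=e^{A-a}.
\]
Differentiation shows that the general solution of $u-u''=J$ on this interval is
\begin{equation}\label{eq:general}
u=J-1-(\phi-c_1)\tan\phi+c_2\sec\phi,\qquad u'=-(\phi-c_1)\sec\phi+c_2\tan\phi.
\end{equation}
It satisfies
\begin{equation}\label{eq:first}
u-u'\sin\phi=J-1+c_2\cos\phi.
\end{equation}
For $x>A$ we have $J(x)=J(A)-(x-A)$, so
\[
u'(A)=u'(A)+u(A)=\int_A^\infty e^{A-y}J(y)\,dy=J(A)-1.
\]
Now \eqref{eq:first} at $A$ gives $1-J(A)=c_2/\rho(\beta)$. The formula for $u'$ gives $\beta-c_1=c_2$ at $A$, and $\alpha+c_1=c_2\sin\alpha$ at $a$. Thus
\begin{equation}\label{eq:constants}
c_2=\frac{\alpha+\beta}{1+\sin\alpha},\qquad c_1=\beta-c_2,\qquad J(A)=1-\frac{c_2}{\rho(\beta)}.
\end{equation}
Since $J(A)-J(a)=\log(\cos\alpha/\cos\beta)$, evaluating \eqref{eq:first} at $a$ yields
\begin{equation}\label{eq:ua}
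u(a)=J(a)-1+\frac{\alpha+\beta}{\rho(\alpha)}=D(\alpha,\beta).
\end{equation}
We also record
\begin{equation}\label{eq:atoms}
-q'(a+)=q(a)\sin\alpha,\qquad\nu(\{A\})=q(A)(1+\sin\beta)=q(a)\rho(\beta)\cos\alpha.
\end{equation}

\emph{Two points.} For the binary input $a=0$, $\alpha=0$ and $\beta=\arctan\sinh A$. By Theorem~\ref{thm:peak} it is optimal exactly when
\[
d(A):=D(0,\beta)=(1-e^{-A})\beta-\log\cosh A\ge0.
\]
We have $d(0)=0$, $d(\infty)=-\infty$ and $e^Ad'(A)=\beta-\rho(\beta)(1-\cos\beta)$. The function $\rho(\beta)(1-\cos\beta)/\beta$ increases from $0$ to $\infty$ on $(0,\pi/2)$. So $d$ first increases and then decreases, and it has one positive zero $A_1$. In \eqref{eq:value} we have $M=2q(A)(1+\sin\beta)$ and $\log q(A)=1-\beta e^{-A}$. This proves (i).

\emph{A central interval.} The uniform input gives $C\ge\log(2A)-\log(2e)$, whereas three points give at most $\log3$. So for large $A$ case (c) of Theorem~\ref{thm:peak} occurs. Whenever that case occurs, we have $J(a)=u(a)=u'(a)=0$ and $J'(a+)<0$. Hence $\alpha>0$, and \eqref{eq:ua} gives \eqref{eq:star}, which also forces $\beta>0$.

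Conversely, let $(\alpha,\beta)\in(0,\pi/2)^2$ solve \eqref{eq:star}. Take any $a\ge0$ and put $A=a+\log(\rho(\alpha)\rho(\beta))$. Let $q$ be the even function equal to $1$ on $[0,a]$, to $\cos\alpha\sec\phi$ on $[a,A]$, and to $q(A)e^{A-x}$ beyond. Then $q-q''$ is the measure \eqref{eq:input}. Define $c_1,c_2$ by \eqref{eq:constants}; the third identity there follows from \eqref{eq:star}. Consider the even function equal to $0$ on $[0,a]$, to \eqref{eq:general} on $[a,A]$, and to $J(x)-J(A)e^{A-x}$ beyond. It is $C^1$, vanishes at $A$, grows linearly and solves $u-u''=J$. So it equals $G*J$.

If $a>0$, then $q=q_{a,\theta,0}$ with $\theta=(1-\sin\alpha)/(1+\tanh a)$, and Lemma~\ref{lem:verify} gives $u\ge0$ on $[a,A]$. As a function of $x-a$, the restriction of $u$ to this interval does not depend on $a$, so the inequality also holds for $a=0$. Thus \eqref{eq:input} is proportional to the optimal input for every $a\ge0$.

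Two different solutions of \eqref{eq:star} would give different optimal inputs for the same large $A$, so the solution is unique. It follows that a central interval occurs exactly when $A>A_2$. At $A=A_2$ the optimal input has three atoms, so $A_2>A_1$.

\emph{Three points.} For $A_1<A\le A_2$ only the support $\{0,\pm A\}$ remains. A symmetric input with central mass $w\in(0,1)$ has $\sin\alpha=w/(w+(1-w)e^{-A})$, which is a bijection between $w\in(0,1)$ and $\alpha\in(0,\pi/2)$. By \eqref{eq:ua}, the derivative of the output entropy in $w$ is $u(A)-u(0)=-D(\alpha,\beta)$. The entropy is strictly concave in $w$, so the optimal $w$ is the only zero. The masses follow from \eqref{eq:atoms}.

In both ranges of (ii) we have $M=2q(a)(a+\sin\alpha+\rho(\beta)\cos\alpha)$, and \eqref{eq:ua} gives $\log q(a)=1-(\alpha+\beta)/\rho(\alpha)$. Substitution in \eqref{eq:value} proves \eqref{eq:peakvalue}.
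\end{proof}

\section{Scale mixtures}\label{sec:mix}

In this section $n=1$ and $A=\infty$.

\subsection{A maximum principle}

Let $f$ be a bounded mixture \eqref{eq:mixture} with finite variance. Then $\widehat f(\xi)=F(\xi^2)$, where $F(\zeta)=\int t^2(t^2+\zeta)^{-1}d\kappa(t)$ is a Stieltjes function with $F(0)=1$. The reciprocal of a nonzero Stieltjes function is a Bernstein function \cite[Theorem~7.3]{ssv}. Hence
\begin{equation}\label{eq:bernstein}
\frac1{\widehat f(\xi)}=1+\psi(\xi^2),\qquad
\psi(\zeta)=b\zeta+\int_{(0,\infty)}(1-e^{-\zeta t})\,d\Lambda(t),
\end{equation}
with $b\ge0$ and a positive measure $\Lambda$. Finite variance gives $\int t\,d\Lambda<\infty$. Let $\eta_t$ be the probability measure with Fourier transform $e^{-t\psi(\xi^2)}$, the law at time $t$ of a subordinate Brownian motion. Then $f=\int_0^\infty e^{-t}\eta_t\,dt$.

\begin{lemma}\label{lem:max}
Let $H$ be bounded and continuous. If $f*H$ attains its maximum over $\R$ at $0$, then $H(0)\ge(f*H)(0)$.
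\end{lemma}

\begin{proof}
By the semigroup property,
\[
\int_0^te^{-t'}(\eta_{t'}*H)(0)\,dt'=(f*H)(0)-e^{-t}(\eta_t*f*H)(0)\ge(1-e^{-t})(f*H)(0).
\]
Divide by $t$ and let $t\downarrow0$, using $\eta_t\to\delta_0$ weakly.
\end{proof}

\subsection{Connected support}

\begin{proof}[Proof of Theorem~\ref{thm:mix}(i)]
Let $\mu$ be the optimal input, with $q,J,u$ as in \eqref{eq:qJu}. Here $\lambda>0$. The density $f$ is decreasing and log-convex on $(0,\infty)$, so $|f'/f|$ is bounded on $|z|\ge1$. Consequently $q$ is continuous and positive, and $|\log q(y)|\le C(1+|y|)$. Thus $u(x)=\lambda x^2+O(1+|x|)$, and $\supp\mu\subset[-R,R]$ for some $R$. On any open interval that misses the support, $q$ is a mixture of exponentials and so is log-convex. Hence $J$ is strictly convex on the closure of such an interval. Also $\log q$ is Lipschitz on $|y|\ge R+1$.

Given $x_1<x_2$ and $m=(1-t)x_1+tx_2$ with $0<t<1$, put
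\[
Tw(z)=w(m+z)-(1-t)w(x_1+z)-tw(x_2+z).
\]
This operator takes quadratics to constants, so $TJ$ is bounded and continuous, and $Tu=f*TJ$. Lemma~\ref{lem:max} and strict convexity of $J$ give the implication
\begin{equation}\label{eq:three}
\max_{\R}Tu=Tu(0)\ge0\quad\Longrightarrow\quad TJ(0)\ge0
\quad\Longrightarrow\quad(x_1,x_2)\cap\supp\mu\ne\varnothing.
\end{equation}

Let $u^{**}\ge0$ be the convex envelope of $u$. We first check that $u=u^{**}$ outside a compact set. Write $\log q=L_1+L_2$, where $L_1$ equals $\log q$ on $[R+1,\infty)$ and is continued to the left by its tangent line. Then $f*L_1$ is convex. The function $L_2$ vanishes on $[R+1,\infty)$ and grows at most linearly. By \eqref{eq:mixture}, $0\le f''(z)\le Cz^{-2}f(z/2)$ for $z\ne0$, so $(f*L_2)''(x)\to0$ as $x\to\infty$. Hence $u''\ge\lambda$ on some half-line $[R_1,\infty)$. For large $x$, the tangent line to $u$ at $x$ lies below $u$ on this half-line, has positive slope, and is negative at $R_1$. It therefore lies below $u$ everywhere, and $u(x)=u^{**}(x)$. The same holds for large negative $x$ by symmetry.

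Suppose that $u$ is not convex. Then $u-u^{**}$ attains a positive maximum $d$ at some point $m$. Let $(x_1,x_2)$ be the component of $\{u>u^{**}\}$ containing $m$. The envelope is affine on this interval and equals $u$ at its ends, so $Tu(0)=d$. For every $z$, convexity of $u^{**}\le u$ gives
\[
Tu(z)\le u(m+z)-u^{**}(m+z)\le d.
\]
By \eqref{eq:three} the interval $(x_1,x_2)$ meets the support. But $u>u^{**}\ge0$ there, contrary to \eqref{eq:kkt}.

So $u$ is convex and even, and its zero set is a compact interval $[-a,a]$ containing the support. We have $a>0$ because $\int x^2d\mu=P$. For any $x_1<x_2$ in $[-a,a]$, convexity gives $Tu\le0=Tu(0)$. By \eqref{eq:three} again, $(x_1,x_2)$ meets the support. Thus $\supp\mu=[-a,a]$.

For smoothness, let $\mathcal L$ be the Fourier multiplier $1+\psi(\xi^2)$. By \eqref{eq:bernstein}, its convolution kernel away from the origin is $-j$, where
\[
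j(z)=\int(4\pi t)^{-1/2}e^{-z^2/(4t)}\,d\Lambda(t).
\]
We have $\int z^2j<\infty$ and $|j^{(k)}(z)|\le C_k|z|^{-k}j(z/2)$. So $\mathcal L$ acts on continuous functions of linear growth, inverts convolution with $f$, and preserves smoothness on open sets. The function $f*\log q$ is a quadratic polynomial on $(-a,a)$. Hence $\log q=\mathcal L(f*\log q)$ is smooth there, and so is $M\mu=\mathcal Lq$.

For $0<s\le1$ the function $e^{-z^s}$ is completely monotone on $(0,\infty)$ and tends to zero. By Bernstein's theorem, $f\propto e^{-|z|^s}$ has the form \eqref{eq:mixture}.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proof}[Proof of Theorem~\ref{thm:mix}(ii)]
Let $1<s<2$, $a=\sqrt P$, $p=f*\frac12(\delta_a+\delta_{-a})$ and $U=f*\log p$. By Lemma~\ref{lem:kkt} it suffices to find $\lambda>0$ such that $U+\lambda x^2$ attains its minimum at $\pm a$.

Put $k(y)=|y|^{s-2}$, $w_a=k(\cdot-a)+k(\cdot+a)$ and $E_a(y)=\frac12(|y+a|^s-|y-a|^s)$. Up to an additive constant,
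\[
\log p=-\tfrac12\bigl(|y-a|^s+|y+a|^s\bigr)+\log\cosh E_a.
\]
We have $(E_1')^2+|E_1E_1''|\le Cw_1$. This is clear on bounded sets, and at infinity the left side is $O(|y|^{2s-4})$. By scaling,
\[
|(\log\cosh E_a)''|\le(E_a')^2+|E_aE_a''|\le Ca^sw_a.
\]
With $c_s=s(s-1)/2$, it follows that, uniformly on $\R\setminus\{\pm a\}$,
\begin{equation}\label{eq:logp}
(\log p)''=-c_s\bigl(1+O(a^s)\bigr)w_a.
\end{equation}

The function $f''$ is integrable. Its positive part is bounded, so $(f'')_+*k$ is continuous. Its negative part is comparable to $k$ near zero, and $(f'')_-*k$ is lower semicontinuous. At the origin $(f'')_-*k>(f'')_+*k$. Indeed, the left side is infinite if $s\le3/2$, and for $s>3/2$ integration by parts gives $-\int f''k=\int f'k'>0$. So there are $c,\delta>0$ such that
\[
-f''*k\ge c\,|f''|*k\quad\text{almost everywhere on }(-2\delta,2\delta).
\]
By \eqref{eq:logp}, for small $a$ the locally integrable function $U''''=f''*(\log p)''$ is positive almost everywhere on $(-\delta,\delta)$. The even function $U''$ is then strictly increasing on $[0,\delta]$, and so is its average $U'(x)/x$. Put $2\lambda=-U'(a)/a$. Then $U'+2\lambda x$ is negative on $(0,a)$ and positive on $(a,\delta]$.

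The function $\Phi=f*k$ is continuous, even and strictly decreasing on $[0,\infty)$, because both factors are even and strictly decreasing. By \eqref{eq:logp}, $\lambda\to c_s\Phi(0)>0$ as $a\to0$. For $x\ge\delta$ and small $a$, the same formula gives
\[
U''(x)+2\lambda\ge2c_s\bigl(\Phi(0)-\Phi(\delta/2)\bigr)-o(1)>0.
\]
So $U'+2\lambda x$ remains positive beyond $\delta$, and the minimum is attained at $\pm a$.
\end{proof}

\section{Discussion}

Does the support under a peak constraint have the same form for every Laplace scale mixture? The proof of Theorem~\ref{thm:mix}(i) uses $u\ge0$ on the whole line. With a peak constraint this is known only on $[-A,A]$, and the nonlocal operator $\mathcal L$ sees the values outside. Our peak-constrained results are therefore limited to Laplace noise itself.

For $n\ge2$, Theorem~\ref{thm:peak}(a) decides for each amplitude whether the sphere is optimal. We have not shown that these amplitudes form an interval, as they do for $n=1$.

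For $1<s<2$, Theorem~\ref{thm:mix}(ii) concerns small power only. The output density need not be log-convex on gaps in this range, and the arguments here do not describe the support at larger power.

\appendix

\section{Proof of the optimality conditions}\label{app:kkt}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
Let $\mu$ have finite second moment, and put $p=f*\mu$ and $U=f*\log p$. The lower bound on $f$ gives $\log p(y)\ge-C(1+|y|^2)$. Also $(\log^+p)^t\le C_tp$ for $1\le t<\infty$. This proves the assertion about $J$. The function $f*\log^+p$ is continuous by H\"older's inequality, and $f*\log^-p$ is continuous because translation is continuous in $L^1((1+|z|^2)\,dz)$. So $U$ and $u$ are continuous.

The feasible set is convex and weakly compact, with bounded second moments. If $\mu_i\to\mu$ in it, the outputs $p_i$ converge to $p$ in $L^1$. They are bounded in $L^r$ and have bounded second moments. So they also converge in $L^{r_1}$ for $1<r_1<r$, and in $L^1((1+|y|)\,dy)$. For small $\varepsilon>0$, H\"older's inequality then gives $\int|p_i-p|^{1-\varepsilon}\to0$. Since $|t\log t|\le C(t^{r_1}+t^{1-\varepsilon})$, we obtain $h(p_i)\to h(p)$. Hence a maximizer exists. Entropy is strictly concave, and $\mu\mapsto f*\mu$ is injective because $\widehat f$ has no zeros. So the maximizer is unique, and therefore invariant under orthogonal maps.

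Since $u=U+\lambda|x|^2+\log M+\lambda\tau$, condition \eqref{eq:kkt} holds for some $M$ exactly when $U+\lambda|x|^2$ attains its minimum over $\overline B_A$ at every point of $\supp\mu$. For any probability measure $\nu$ with finite second moment,
\begin{equation}\label{eq:variation}
h(f*\nu)-h(p)=-\int U\,d(\nu-\mu)-\operatorname{KL}(f*\nu\,\|\,p).
\end{equation}
If \eqref{eq:kkt} holds and $\supp\nu\subset\overline B_A$, the right side is at most $\lambda\int|x|^2\,d(\nu-\mu)$. This proves optimality and the supergradient property. Integrating $u=0$ against $\mu$ gives \eqref{eq:value}. Gaussian inputs show that $C(\infty,P)$ is unbounded in $P$, so its supergradients are positive.

Conversely, let $\mu$ be optimal. Let $\lambda\ge0$ be a supergradient at $P$ of the concave nondecreasing function $C(A,\cdot)$, and put $\lambda=0$ if $P=\infty$. Then $\lambda=0$ unless $\int|x|^2d\mu=P$, and $\mu$ maximizes $h(f*\nu)-\lambda\int|x|^2d\nu$ among probability measures on $\overline B_A$ with finite second moment. Take $\nu=(1-t)\mu+t\delta_x$ with $|x|\le A$. Put $Q=f(\cdot-x)/p$ and $\varphi(w)=w\log w-w+1$. The relative entropy in \eqref{eq:variation} is $\int p\,\varphi(1+t(Q-1))$. It is $o(t)$ by dominated convergence, because
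\[
0\le\frac{\varphi(1+t(Q-1))}t\le\varphi(Q),\qquad\int p\,\varphi(Q)=-h(f)-U(x)<\infty.
\]
Letting $t\downarrow0$ gives $U(x)+\lambda|x|^2\ge\int(U+\lambda|y|^2)\,d\mu(y)$ on $\overline B_A$. Equality holds $\mu$-almost everywhere, and by continuity on the whole support.
\end{proof}

\end{document}
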